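\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\O}{\mathscr O}
\newcommand{\cX}{\mathcal X}
\newcommand{\bF}{\mathbb F}
\newcommand{\bL}{\mathbb L}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\piet}{\pi_1^{\textnormal{\'et}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
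\DeclareMathOperator{\add}{add}

\begin{document}

\title[Effective maximal quasi-\'etale covers]{Effective maximal quasi-\'etale covers and flat bundles on strongly $F$-regular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an affine strongly $F$-regular scheme has a maximal quasi-\'etale cover whose degree is bounded in terms of the characteristic, the dimension, the $F$-signature and the multiplicity. For projective varieties there is no such bound. In both the affine and the projective case, we show that all $F$-divided bundles, and not only the finite \'etale covers, extend across the singularities of a maximal cover.
\end{abstract}

\maketitle

\section{Introduction}

Building on Xu's finiteness theorem for local fundamental groups \cite{Xu}, Greb, Kebekus and Peternell \cite{GKP} showed that a complex quasi-projective klt variety $X$ has a \emph{maximal cover}. This is a finite, generically Galois, quasi-\'etale cover $\tilde X\to X$ with $\piet(\tilde X_{\reg})\cong\piet(\tilde X)$. From Malcev's theorem they deduced that all flat bundles on $\tilde X_{\reg}$ extend to $\tilde X$.

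In characteristic $p>0$, Bhatt, Carvajal-Rojas, Graf, Schwede and Tucker \cite{BCGST} constructed maximal covers of strongly $F$-regular schemes, starting from the local theorem of \cite{CST}. Later Stibitz gave a general criterion for their existence \cite{Sti}, which was applied in mixed characteristic in \cite{CLMST}. Torsors under finite group schemes have been treated for local rings in \cite{Car,QT} and for globally $F$-regular varieties in \cite{Via}.

We address two questions about the cover of \cite{BCGST}. The first is how large its degree must be. The construction there chooses an open subgroup of a profinite group that avoids finitely many elements, and so gives no bound. The second is whether flat bundles extend. In characteristic $p$ these are the $F$-divided bundles, and there is no finitely generated discrete group to which Malcev's theorem could be applied.

\begin{mainthm}[Theorems \ref{thm.effective} and \ref{thm.extension}]
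Let $X$ be an $F$-finite Noetherian integral strongly $F$-regular scheme of characteristic $p$ and dimension $d$. Assume that its local rings have $F$-signature at least $s>0$ and multiplicity at most $\mu$.
\begin{enumerate}[\rm(a)]
\item If $X$ is affine, it has a maximal cover of degree at most a constant $N(p,d,s,\mu)$.
\end{enumerate}
Now let $X$ be affine, or projective over an algebraically closed field, and let $\tilde X\to X$ be any maximal cover.
\begin{enumerate}[\rm(a)]
\setcounter{enumi}{1}
\item Every $F$-divided bundle on $\tilde X_{\reg}$ extends to $\tilde X$. Thus $\tilde X_{\reg}$ and $\tilde X$ have equivalent categories of $F$-divided bundles.
\item There is an integer $e_0$ with the following property. For a vector bundle $E$ on $\tilde X_{\reg}$, the bundle $F^{e_0*}E$ extends to a vector bundle on $\tilde X$
\begin{itemize}
\item in the affine case, if and only if $E$ extends on some finite cover of $\tilde X$, however ramified or inseparable;
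\item in the projective case, whenever the reflexive extensions of the $F^{e*}E$, $e\ge0$, form a bounded family.
\end{itemize}
\end{enumerate}
\end{mainthm}

The constant in (a) does not depend on the number of singular points or on an embedding of $X$. For varieties over an algebraically closed field, (b) upgrades the isomorphism of \'etale fundamental groups to one of stratified fundamental group schemes. On a smooth projective variety, the boundedness condition in (c) is numerical flatness \cite{Lan11}.

For arbitrary $X$, the theorem applies on affine open sets and gives a finite cover on which all $F$-divided bundles extend (Corollary \ref{cor.general}). The method also shows that a maximal cover of an affine variety with isolated strongly $F$-regular singularities has trivial local fundamental groups, and that a maximal cover of an affine variety with tame quotient singularities is smooth (Corollary \ref{cor.smooth}). Both statements fail in characteristic zero.

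The bound in (a) fails for projective surfaces, and the Frobenius pullback in (c) cannot be omitted (Remarks \ref{rem.projective} and \ref{rem.quartic}). We have not proved (b) for general quasi-projective $X$, and we do not know whether $N$ must depend on $\mu$.

The main new ingredient is Theorem \ref{thm.stack}: in characteristic $p$, a tame Deligne--Mumford stack with affine coarse space has a finite \'etale cover by a scheme, of controlled degree. Its proof borrows the gluing pattern of Gabber's theorem on Azumaya algebras \cite{Gab}, and Quillen's use of Frobenius as an Adams operation \cite{Qui}. Related results are \cite{LO} in topology and Achinger's $K(\pi,1)$ theorem \cite{Ach}. In the projective case we follow Esnault--Mehta \cite{EM} and Esnault--Srinivas \cite{ES} in using Hrushovski's theorem to find periodic bundles.

\section{Notation and conventions}

\begin{convention}
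Unless stated otherwise, schemes and stacks are Noetherian and defined over $\bF_p$. The absolute Frobenius is $F$, and $q$ denotes a power of $p$. Strongly $F$-regular schemes are taken to be $F$-finite and integral.
\end{convention}

\begin{notation}
Let $X$ be a normal integral $F$-finite scheme, and $j\colon X_{\reg}\to X$ the inclusion.
\begin{enumerate}[(a)]
\item A \emph{cover} is a finite surjective morphism $Y\to X$ with $Y$ normal and integral. It is \emph{quasi-\'etale} if it is \'etale in codimension one, or equivalently over $X_{\reg}$. We call $X$ \emph{maximally quasi-\'etale} if all its quasi-\'etale covers are \'etale. A \emph{maximal cover} is a quasi-\'etale, generically Galois cover with maximally quasi-\'etale source.
\item For a reflexive sheaf $M$ and $q=p^e$, put $M^{[q]}=(F^{e*}M)^{**}$. A vector bundle $E$ on $X_{\reg}$ \emph{extends} if $j_*E$ is locally free. It \emph{extends on} a cover $f\colon Y\to X$ if $(f^*j_*E)^{**}$ is locally free.
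\item An \emph{$F$-divided bundle} is a sequence $(E_i)_{i\ge0}$ of vector bundles with isomorphisms $E_i\cong F^*E_{i+1}$.
\item A \emph{local system} is a locally constant \'etale sheaf $\bL$ of finite-dimensional $\bF_p$-vector spaces. A vector bundle $E$ on a scheme or Deligne--Mumford stack satisfies $F^*E\cong E$ exactly when it has the form $\bL\otimes\O$ \cite[Proposition 4.1.1]{Kat}, \cite{LS}. We call $E$ \emph{periodic} if $F^{a*}E\cong E$ for some $a>0$. In that case $\bigoplus_{0\le i<a}F^{i*}E$ has the form $\bL\otimes\O$.
\item For a geometric point $x$, let $\pi_x$ be the \'etale fundamental group of the regular locus of $\Spec\O^{\mathrm{sh}}_{X,x}$.
\end{enumerate}
\end{notation}

We use freely that strongly $F$-regular rings are Cohen--Macaulay and split off from all their finite extensions, and that strong $F$-regularity passes to strict henselizations and quasi-\'etale covers. Our starting point is the following.

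\begin{theorem}[{\cite[Theorem A]{CST}, \cite{BCGST}}]\label{thm.known}
Let $X$ be strongly $F$-regular. The $F$-signatures of its local rings have a lower bound $s>0$. For any such $s$, each $\pi_x$ has order at most $1/s$ and prime to $p$. Moreover, $X$ has a maximal cover.
\end{theorem}

\section{Serre's splitting theorem and finite \'etale covers of tame stacks}

We need the splitting and cancellation theorems of Serre and Bass.

\begin{theorem}[{\cite[\S\S8--9]{Bas}}]\label{thm.bass}
Let $A$ be a Noetherian ring of dimension at most $d$, and $\Lambda$ a module-finite $A$-algebra, possibly noncommutative. Let $Q$ be a finite projective $\Lambda$-module such that $Q_{\mathfrak p}$ is free of rank greater than $d$ for all $\mathfrak p\in\Spec A$. Then $Q$ has a direct summand $\Lambda$, and $Q\oplus\Lambda^t\cong Q'\oplus\Lambda^t$ implies $Q\cong Q'$.
\end{theorem}

Let $n$ be prime to $p$. A Deligne--Mumford stack $\cX$ has \emph{type $(d,n)$} if the orders of its stabilizers divide $n$ and its coarse moduli map is a proper morphism $\cX\to\Spec A$, with $A$ Noetherian of dimension at most $d$. Such a stack is tame. Hence global sections of quasi-coherent sheaves form an exact functor, and the coarse space commutes with base change \cite{AOV}. In particular, short exact sequences of vector bundles split.

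For $x\in\Spec A$, the reduced fiber $\mathcal G_x$ is a gerbe over $k(x)$, the \emph{residual gerbe}. Its vector bundles form a semisimple category, and each is determined by the representation of the stabilizer on a geometric fiber.

We call a vector bundle or local system of constant positive rank \emph{balanced} if every stabilizer acts on the geometric fiber by a multiple of its regular representation. The condition is open on $\Spec A$, since nearby stabilizers are subgroups acting by restriction. It is preserved by $F^*$.

Let $K_0(\cX)$ be the Grothendieck ring of vector bundles. Let $\mathfrak n\subseteq K_0(\cX)$ be the ideal of classes that vanish in the representation ring of every geometric stabilizer.

\begin{lemma}\label{lem.K}
Let $\cX$ have type $(d,n)$.
\begin{enumerate}[\rm(a)]
\item We have $\mathfrak n^{d+1}=0$.
\item Let $P$ be a balanced vector bundle and $l>d$. Then every element of $l[P]+\mathfrak n$ is the class of a vector bundle, which is unique up to isomorphism.
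\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $[Q]-[Q']\in\mathfrak n$. Then $Q$ and $Q'$ are isomorphic on each $\mathcal G_x$. By exactness of global sections, some map $Q\to Q'$ is an isomorphism on $\mathcal G_x$, and hence over a neighborhood of $x$. Taking an $A$-linear combination of such maps, we can achieve this simultaneously at all generic points of a given closed subset of $\Spec A$.

For (a), take classes $[Q_i]-[Q_i']\in\mathfrak n$ for $0\le i\le d$. Choose $\alpha_i\colon Q_i\to Q_i'$ successively, so that $\alpha_i$ is an isomorphism at the generic points of the closed set over which none of the earlier maps is an isomorphism. The dimension of this set drops at each step. Over every point, then, some $\alpha_i$ is an isomorphism. The tensor product of the complexes $[Q_i\to Q_i']$ is therefore exact, so the product of the classes is zero.

For (b), note that $P$ contains every irreducible representation of every stabilizer. By the same lifting argument, each vector bundle is a quotient of some $P^{\oplus t}$, and hence a summand. Thus $\Hom(P,-)$ identifies vector bundles with finite projective modules over $\Lambda=\End(P)$. Write the given class as $[Q]-t[P]$. By the first paragraph, $Q$ corresponds to a locally free $\Lambda$-module of rank $l+t$. Theorem \ref{thm.bass} lets us split off $t$ copies of $P$, and also gives uniqueness.
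\end{proof}

The next proposition is where the characteristic is used.

\begin{proposition}\label{prop.periodize}
There are integers $b,b'>0$, depending only on $p,d,n,r$, such that the following hold on every stack $\cX$ of type $(d,n)$.
\begin{enumerate}[\rm(a)]
\item If there is a balanced vector bundle of rank $r$, then there is a balanced local system of rank $br$.
\item If $\bL_1,\bL_2$ are balanced local systems of rank $r$, then $\bL_1^{\oplus b'}\otimes\O\cong\bL_2^{\oplus b'}\otimes\O$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $P$ be balanced of rank $r$. Fix $q=p^a$ with $a>0$ and $q\equiv1\pmod n$. Put $L=r(d+1)$, and let $\psi=F^{a*}$ act on $K_0(\cX)$.

\begin{claim}\label{clm.adams}
We have $\prod_{i=0}^{L-1}(\psi-q^i)\,[P]=0$.
\end{claim}

\begin{proof}[Proof of claim]
Let $B=\bZ[t_1^{\pm1},\dots,t_r^{\pm1}]$. The representation ring of the algebraic group $\GL_r$ over $\bF_p$ is the ring $B_0\subseteq B$ of symmetric elements. Forming bundles associated with $P$ gives a ring homomorphism $\theta\colon B_0\to K_0(\cX)$, and
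\[
\theta\bigl(t_1^{q^k}+\dots+t_r^{q^k}\bigr)=\psi^k[P].
\]
Let $J\subseteq B_0$ be generated by the elementary symmetric polynomials in $t_1^n-1,\dots,t_r^n-1$. Elements of stabilizers act on $P$ with eigenvalues that are $n$-th roots of unity. Evaluating Brauer characters, we get $\theta(J)\subseteq\mathfrak n$. So $\theta(J^{d+1})=0$ by Lemma \ref{lem.K}(a).

Each $t_i^n-1$ is a root of a monic polynomial of degree $r$ whose other coefficients lie in $J$. Hence $(t_i^n-1)^L\in J^{d+1}B$.

Write $\prod_{i=0}^{L-1}(T-q^i)=\sum_kc_kT^k$, and put $h(t)=\sum_kc_kt^{q^k}$. If $\zeta\in\mathbb C$ satisfies $\zeta^n=1$ and $0\le i<L$, then
\[
\Bigl(\bigl(t\tfrac{d}{dt}\bigr)^ih\Bigr)(\zeta)=\zeta\sum_kc_kq^{ik}=0.
\]
So $(t^n-1)^L$ divides $h$ in $\bZ[t]$. Consequently $h(t_1)+\dots+h(t_r)$ lies in $J^{d+1}B\cap B_0$. This equals $J^{d+1}$, because $B$ is free over $B_0$. Applying $\theta$ proves the claim.
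\end{proof}

Now put
\[
y=(d+1)\prod_{i=1}^{L-1}(q^i-\psi)\,[P],\qquad l=(d+1)\prod_{i=1}^{L-1}(q^i-1).
\]
Claim \ref{clm.adams} gives $\psi y=y$. All Frobenius pullbacks of $P$ are balanced of rank $r$, so $y\in l[P]+\mathfrak n$. By Lemma \ref{lem.K}(b), $y$ is the class of a balanced bundle $Q$, and $F^{a*}Q\cong Q$ by uniqueness. Thus $\bigoplus_{0\le i<a}F^{i*}Q$ comes from a balanced local system, and we may take $b=al$.

(b) The pair $(\bL_1,\bL_2)$ defines a torsor under the finite group $H=\GL_r(\bF_p)^2$. This gives a ring homomorphism to $K_0(\cX)$ from the Grothendieck ring $R(H)$ of finite $\bF_p[H]$-modules. Let $z\in R(H)$ be the difference of the two standard representations. Its image lies in $\mathfrak n$.

By the theory of Brauer characters, $R(H)$ is torsion-free and $R(H)\otimes\mathbb Q$ is a finite product of fields. Hence $b'z\in z^{d+1}R(H)$ for some $b'>d$ depending only on $p,r,d$. By Lemma \ref{lem.K}(a), we get $b'[\bL_1\otimes\O]=b'[\bL_2\otimes\O]$. Now apply Lemma \ref{lem.K}(b).
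\end{proof}

\begin{theorem}\label{thm.stack}
There is an integer $r=r(p,d,n,m)$ with the following property. Let $\cX$ have type $(d,n)$, and suppose that each residual gerbe carries a balanced vector bundle of rank $m$. Then $\cX$ carries a balanced local system of rank $r$. In particular, $\cX\cong[Y/\GL_r(\bF_p)]$ for an affine scheme $Y$.
\end{theorem}

\begin{proof}
We use induction on $d$, beginning with the empty stack.

Apply Proposition \ref{prop.periodize}(a) to the residual gerbes at the generic points of $\Spec A$. We obtain balanced local systems of a rank $r_1$ depending only on $p,n,m$. They lift across nilpotents and spread out to disjoint neighborhoods. So there is an $f\in A$, contained in no minimal prime, and a balanced local system $\bL_1$ of rank $r_1$ on $\cX_f$.

The closed substack $\{f=0\}$ has type $(d-1,n)$, and its residual gerbes are among those of $\cX$. By induction it has a balanced local system of rank $r_2=r(p,d-1,n,m)$. Let $\hat A$ be the $f$-adic completion of $A$, and put $\hat\cX=\cX\times_A\hat A$. By Grothendieck's existence theorem for proper stacks \cite{Ols}, this local system lifts to a local system $\bL_2$ on $\hat\cX$. It is balanced at all closed points, hence everywhere.

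Replacing $\bL_1$ and $\bL_2$ by multiples, we may assume that both have rank $r_1r_2$. The stack $\hat\cX_f$ has type $(d,n)$. By Proposition \ref{prop.periodize}(b), the vector bundles $\bL_1^{\oplus b'}\otimes\O$ and $\bL_2^{\oplus b'}\otimes\O$ become isomorphic on it. We glue them by formal gluing of modules \cite[Tag 05ES]{Stacks}, applied on affine \'etale charts. The result is a balanced vector bundle of rank $b'r_1r_2$ on $\cX$. Proposition \ref{prop.periodize}(a) then gives a balanced local system, whose rank $r$ depends only on $p,d,n,m$.

Let $Y\to\cX$ be the $\GL_r(\bF_p)$-torsor of frames of this local system. Stabilizers act faithfully on the stalks, so $Y$ is an algebraic space. It is proper and quasi-finite over $\Spec A$, hence an affine scheme.
\end{proof}

\section{Frobenius splitting and local monodromy}

Let $X$ be strongly $F$-regular. For a geometric point $x$, let $\O^{\mathrm{sh}}_{X,x}\subseteq S_x$ be the quasi-\'etale extension with Galois group $\pi_x$. A vector bundle $E$ on $X_{\reg}$ has \emph{finite local monodromy} if its reflexive pullback to every $S_x$ is free.

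The group $\pi_x$ has order prime to $p$ and acts trivially on the residue field. So this pullback is then equivariantly isomorphic to $S_x\otimes V_x$, for a unique representation $V_x$ of $\pi_x$ over $\overline\bF_p$. The bundle $E$ extends exactly when all the $V_x$ are trivial. Frobenius pullback replaces $V_x$ by its Frobenius twist. Therefore:
\begin{equation}\label{eq.twist}
\text{if $E$ has finite local monodromy and some $F^{e*}E$ extends, then $E$ extends.}
\end{equation}

Let $R$ be a domain and $0\ne b\in R$. Call a finite $R$-module \emph{$b$-free} if multiplication by $b$ on it factors through a finite free module. Every finite module is $b$-free for some $b$, and the property passes to finite direct sums and to summands. We write $\add(T)$ for the class of summands of the modules $T^{\oplus t}$. The first part of the next lemma is a standard use of strong $F$-regularity; compare the study of modules of finite $F$-type in \cite{DS}.

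\begin{lemma}\label{lem.add}
Let $R$ be an $F$-finite normal domain.
\begin{enumerate}[\rm(a)]
\item Let $M$ be reflexive. If $M^{[q]}$ is $b$-free and some $R$-linear map $\phi\colon R^{1/q}\to R$ sends $b^{1/q}$ to $1$, then $M\in\add(R^{1/q})$.
\item If $R^{1/p}$ is $b$-free, then $R^{1/q}$ is $b^2$-free for every $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $M'=(M\otimes R^{1/q})^{**}$. The composite
\[
M\longrightarrow M'\xrightarrow{\ b^{1/q}\ }M'\xrightarrow{\ (1\otimes\phi)^{**}\ }M
\]
is the identity. By hypothesis the middle map factors through a finite free $R^{1/q}$-module.

(b) Multiplication by $b^{1/p^e}$ on $R^{1/p^{e+1}}$ factors $R^{1/p^e}$-linearly through a finite free $R^{1/p^e}$-module. By induction, multiplication by $b^{1+1/p+\dots+1/p^e}$ on $R^{1/p^{e+1}}$ factors through a finite free $R$-module. This element divides $b^2$.
\end{proof}

\begin{proposition}\label{prop.local}
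Let $X$ be strongly $F$-regular.
\begin{enumerate}[\rm(a)]
\item Every term of an $F$-divided bundle on $X_{\reg}$ has finite local monodromy.
\item There is an $e_0$ such that $F^{e_0*}E$ has finite local monodromy for every vector bundle $E$ on $X_{\reg}$ that extends on some cover of $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
By quasi-compactness we may assume $X=\Spec A$. Choose $c\ne0$ such that all $A^{1/q}$ are $c$-free. Choose $q_0$ such that some $A$-linear map $A^{1/q_0}\to A$ sends $c^{1/q_0}$ to $1$. Both properties pass to each strict local ring $R=\O^{\mathrm{sh}}_{X,x}$.

Finite $R$-modules satisfy the Krull--Schmidt theorem. So $\add(R^{1/q_0})$ contains only finitely many isomorphism classes of each rank. It has at most $e_0$ indecomposable objects, where $e_0$ is the rank of $A^{1/q_0}$. Note also that a module whose restriction to the regular locus is a periodic bundle becomes free on $S_x$, since local systems become constant there.

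(a) Let $M_i$ be the reflexive $R$-module defined by $E_i$, and suppose that $M_0$ is $b$-free. Since $M_i^{[p^i]}\cong M_0$, strong $F$-regularity and Lemma \ref{lem.add}(a) give $M_i\in\add(R^{1/p^i})$ for $i\gg0$. Hence $M_i$ is $c$-free for $i\gg0$. Applying the lemma again, now with $c$ and $q_0$, we get $M_i\in\add(R^{1/q_0})$ for $i\gg0$. Some isomorphism class therefore occurs infinitely often. So $M_i$ is periodic for arbitrarily large $i$, and hence for all $i$.

(b) Let $\mathcal C$ be the class of reflexive $R$-modules $M$ such that $(M\otimes T)^{**}$ is free for some finite normal extension domain $T$ of $R$. It is closed under summands and under $M\mapsto M^{[p]}$.

For such $M$ and $T$, the splitting of $R\to T$ shows that $M^{[q]}\in\add(T)$ for all $q$. Thus the $M^{[q]}$ are $b$-free for a single $b$. By Lemma \ref{lem.add}(a), each lies in some $\add(R^{1/q'})$, so each is $c$-free. By the lemma again, all lie in $\add(R^{1/q_0})$. In particular they are locally free on the regular locus, and $M^{[q]}$ is periodic for $q\gg0$.

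Let $\Sigma_0$ be the set of isomorphism classes of indecomposable objects of $\mathcal C$. It has at most $e_0$ elements. Let $\Sigma_{i+1}$ consist of the indecomposable summands of the $M^{[p]}$ with $M\in\Sigma_i$. These sets decrease, and the sequence is constant as soon as two consecutive terms agree. So $\Sigma_{e_0}=\Sigma_i$ for all $i\ge e_0$. Its members are therefore summands of periodic modules, and become free on $S_x$.
\end{proof}

\section{Hrushovski's theorem and periodic bundles}

In this section $k$ is algebraically closed, and varieties are irreducible. We use the following theorem of Hrushovski.

\begin{theorem}[{\cite[Theorem 0.1]{Var}}]\label{thm.hru}
Let $\alpha,\beta\colon C\to Z$ be dominant morphisms of geometrically irreducible varieties over $\bF_q$, and let $\Phi$ be the $q$-power Frobenius. For $m\gg0$ there is a point $c\in C(\overline\bF_q)$ with $\beta(c)=\Phi^m(\alpha(c))$.
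\end{theorem}

The next lemma produces periodic points over $k$ itself. It lets us avoid specializing the fundamental group of the non-proper variety $X_{\reg}$.

\begin{lemma}\label{lem.cycle}
Let $\alpha,\beta\colon C\to Z$ be dominant morphisms of $k$-varieties, with $\alpha$ smooth and $d\beta=0$. Then there are $l>0$ and points $c_i\in C(k)$, $i\in\bZ/l$, with $\beta(c_i)=\alpha(c_{i+1})$.
\end{lemma}

\begin{proof}
Shrinking $Z$ and $C$, we may assume that both are smooth. Spread the data out over a finitely generated $\bF_p$-algebra $B\subseteq k$, so that the hypotheses hold over $B$ and on every geometric fiber. Apply Theorem \ref{thm.hru} to a closed fiber. The points $c_i=\Phi^{mi}(c)$ satisfy $\beta(c_i)=\alpha(c_{i+1})$ and repeat with some period $l$.

The $B$-scheme of all such $l$-tuples is the equalizer of two maps $C^l\to Z^l$. One is smooth and the other has zero relative differential. By the Jacobian criterion the equalizer is smooth over $B$. It is nonempty, so it dominates $\Spec B$ and has a $k$-point over $B\subseteq k$.
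\end{proof}

\begin{proposition}\label{prop.projective}
Let $X$ be a normal, maximally quasi-\'etale, projective $k$-variety. Let $(M_i)_{i\ge0}$ be a bounded family of reflexive sheaves. Suppose that $M_{i+1}\cong M_i^{[p]}$ for all $i$, or that $M_i\cong M_{i+1}^{[p]}$ for all $i$. Then $M_i$ is locally free for infinitely many $i$.
\end{proposition}

\begin{proof}
Choose $m$ such that all $M_i$ are $m$-regular. Let $Q$ parametrize the $m$-regular sheaves $M$ having one of the finitely many Hilbert polynomials of the $M_i$, together with a basis of $H^0(M(m))$. It is a finite disjoint union of open subschemes of Quot schemes. Isomorphism classes of sheaves are the orbits of the general linear groups that change the basis.

By Rosenlicht's theorem, $Q_{\mathrm{red}}$ has a finite partition into invariant subvarieties with geometric quotients. Let $\bar Q$ be the disjoint union of these quotients. For a subvariety $\bar W\subseteq\bar Q$, let $W\subseteq Q$ be its reduced preimage, which is irreducible. Let $z_i\in\bar Q(k)$ be the class of $M_i$. Fix $i_0$ so large that the closure $\bar Z$ of $\{z_i\mid i\ge i_0\}$ does not change when $i_0$ increases. Put $\delta=\dim\bar Z$.

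\begin{claim}\label{clm.corr}
For each $\delta$-dimensional component $\bar W'$ of $\bar Z$, there are a $\delta$-dimensional component $\bar W$, a variety $C$, a smooth map $\alpha\colon C\to W^{(p)}$ and a dominant map $\gamma\colon C\to W'$ with the following property. If $\alpha(c)=F_{W/k}(w)$ and $w$ represents $M$, then $\gamma(c)$ represents $M^{[p]}$.
\end{claim}

\begin{proof}[Proof of claim]
Let $\Sigma$ be the set of $i>i_0$ such that the class $z_i'$ of $M_i^{[p]}$ lies in $\bar W'$. These classes are dense in $\bar W'$. Choose a minimal closed subset $\bar W\subseteq\bar Z$ such that
\[
\{z_i'\mid i\in\Sigma,\ z_i\in\bar W\}
\]
is dense in $\bar W'$. By minimality, $\bar W$ is irreducible, the points $z_i$ occurring here are dense in it, and the displayed set remains dense if $\bar W$ is replaced by a dense open subset.

The absolute Frobenius of $X\times W$ factors through $1\times F_{W/k}$. Pull the universal sheaf back along the remaining map $X\times W^{(p)}\to X\times W$, and take the double dual. Over a dense smooth open set $V\subseteq W^{(p)}$, the resulting sheaf $\mathcal M'$ is flat and its formation commutes with passage to fibers. Its fiber at $F_{W/k}(w)$ is thus $M^{[p]}$, where $w$ represents $M$.

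A dense set of these fibers is among the $M_i$. After shrinking $V$, all of them are therefore parametrized by $Q$. Let $\alpha\colon C\to V$ be the frame bundle of the direct image of $\mathcal M'(m)$, and $\gamma\colon C\to Q$ the classifying map. The set $\gamma^{-1}(W')$ is constructible, dense, and a union of fibers of $\alpha$. Shrinking $V$ once more, we get $\gamma\colon C\to W'$, which is dominant by the choice of $\bar W$.

Finally, $C\to\bar W'$ is constant on the fibers of $C\to\bar W^{(p)}$. Hence $\dim\bar W\ge\delta$, and $\bar W$ is a $\delta$-dimensional component.
\end{proof}

There are finitely many components, so Claim \ref{clm.corr} yields a cycle of them. That is, we have $W_\lambda$ for $\lambda\in\bZ/a$, with maps $\alpha_\lambda\colon C_\lambda\to W_\lambda^{(p)}$ and $\gamma_\lambda\colon C_\lambda\to W_{\lambda+1}$. Apply Lemma \ref{lem.cycle} to
\[
C=\prod C_\lambda,\qquad Z=\prod W_\lambda^{(p)},\qquad \alpha=\prod\alpha_\lambda,\qquad \beta=\prod F_{W_{\lambda+1}/k}\circ\gamma_\lambda.
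\]
We obtain a point of $W_0$ representing a sheaf $M$ with $M^{[q]}\cong M$ for some $q>1$.

On $X_{\reg}$ the Frobenius is flat, so there the first nonzero Fitting ideal $I$ of $M$ satisfies $I^{[q]}=I$. It is thus the unit ideal, and $M|_{X_{\reg}}$ is a periodic bundle. Local systems on $X_{\reg}$ extend to $X$, so $M$ is locally free. Local freeness is an open condition on $W_0$. It therefore holds for $M_i$ with arbitrarily large $i$.
\end{proof}

Boundedness for $F$-divided bundles goes back to \cite{ES}. In our setting it has a short proof.

\begin{lemma}\label{lem.bounded}
Let $X$ be a strongly $F$-regular projective $k$-variety, and $(E_i)$ an $F$-divided bundle on $X_{\reg}$. Then the sheaves $M_i=j_*E_i$ form a bounded family.
\end{lemma}

\begin{proof}
Fix a very ample $\O(1)$. Since $X$ is $F$-pure, for some $m>0$ the sheaf $\O(m)$ is a quotient of a sum of copies of $F_*\O$. So $L=\O(2m)$ is a quotient of a sum of copies of $F_*\O(pm)$, and hence of $F_*L$. By iteration, it is a quotient of a sum of copies of $F^i_*L$.

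This surjection splits locally. Tensoring with $M_i$ and taking double duals, we see that $L\otimes M_i$ is a quotient of a sum of copies of $F^i_*(L\otimes M_0)$. These sheaves have bounded Castelnuovo--Mumford regularity, by Serre vanishing. So $M_i(t)$ is globally generated for some $t$ independent of $i$. We may assume the same for $M_i^*(t)$.

It follows that $M_i$ embeds in $\O(t)^{\oplus r}$, where $r$ is the rank. This bounds $\deg M_i$ and $h^0(M_i(t))$ from above. Thus the $M_i$ are torsion-free quotients of one sheaf, with degree bounded above. Grothendieck's lemma \cite[Lemma 1.7.9]{HL} says that such a family is bounded.
\end{proof}

\section{Maximal quasi-\'etale covers}

An \emph{orbifold structure} on $X$ is a stack $\cX\to X$ that, \'etale locally on $X$, has the form $[Y'/I]\to X'$ for a quasi-\'etale, generically Galois cover $Y'\to X'$ with group $I$.

\begin{proposition}\label{prop.orbifold}
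There is a constant $N=N(p,d,s,\mu)$ with the following property. Let $X$ be affine and strongly $F$-regular of dimension $d$, with $F$-signatures at least $s$ and multiplicities at most $\mu$. Then every orbifold structure $\cX$ on $X$ has a connected finite \'etale Galois cover $Y\to\cX$ of degree at most $N$, with $Y$ a scheme. The composite $Y\to X$ is a quasi-\'etale, generically Galois cover.
\end{proposition}

\begin{proof}
Let $x\in X$, and let $(R,\mathfrak m)$ be its strict local ring. Then $\cX\times_X\Spec R=[\Spec S/I]$, where $S$ is local and $I$ is a quotient of $\pi_x$. By Theorem \ref{thm.known}, $\cX$ has type $(d,n)$, where $n$ is the prime-to-$p$ part of $\lfloor1/s\rfloor!$.

Filter the structure sheaf of the fiber of $\cX$ over $x$ by the powers of its nilradical. The associated graded sheaf is a vector bundle on $\mathcal G_x$, and its geometric fiber is the representation $S/\mathfrak mS$ of $I$. By the normal basis theorem and Nakayama's lemma, this contains every irreducible representation. Since $S$ is a maximal Cohen--Macaulay $R$-module of rank $|I|$, its number of generators is at most its multiplicity. So
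\[
\dim S/\mathfrak mS\le|I|\mu\le\mu/s.
\]
Hence every simple vector bundle on $\mathcal G_x$ has rank at most $\mu/s$.

The geometric fiber of a simple bundle is a multiple of the sum of one Galois orbit of irreducible representations. Every orbit occurs in this way, and the multiple is at most $\mu/s$. A suitable direct sum of simple bundles is therefore balanced of rank $m=n\cdot\lfloor\mu/s\rfloor!$.

Now apply Theorem \ref{thm.stack} and take a connected component of the torsor. We may take $N=|\GL_r(\bF_p)|$ with $r=r(p,d,n,m)$. The last assertion holds because $\cX$ is normal and $\cX\to X$ is an isomorphism over $X_{\reg}$.
\end{proof}

\begin{theorem}\label{thm.effective}
With $X$ as in Proposition \ref{prop.orbifold}, there is a maximal cover of $X$ of degree at most $N(p,d,s,\mu)$.
\end{theorem}

\begin{proof}
Take any maximal cover $\tilde X\to X$, with Galois group $G$. Apply Proposition \ref{prop.orbifold} to $\cX=[\tilde X/G]$ to obtain $Y$. The scheme $Y'=Y\times_{\cX}\tilde X$ is finite \'etale and surjective over both $Y$ and $\tilde X$.

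Let $Z\to Y$ be a quasi-\'etale cover. Each component of $Z\times_YY'$ is a quasi-\'etale cover of $\tilde X$. It is therefore \'etale over $\tilde X$, and so over $Y'$. By descent, $Z\to Y$ is \'etale. Thus $Y\to X$ is a maximal cover.
\end{proof}

We turn to vector bundles. On an affine scheme, finite local monodromy is always detected by a global cover.

\begin{proposition}\label{prop.affine}
Let $X$ be affine and strongly $F$-regular. A vector bundle $E$ on $X_{\reg}$ with finite local monodromy extends on every maximal cover $\tilde X$ of $X$.
\end{proposition}

\begin{proof}
Let $r$ be the rank of $E$, and $B$ the ring of functions on its frame bundle. Put $\cX=[\Spec B/\GL_r]$. Its formation commutes with \'etale base change on $X$. We check that it is an orbifold structure.

Given a geometric point $x$, let $I$ be the image of $\pi_x$ in $\GL(V_x)$. Spreading out, we find an affine \'etale neighborhood $X'$ of $x$ and a quasi-\'etale cover $Y'\to X'$ with Galois group $I$, such that $E$ is $(\O_{Y'}\otimes V_x)^I$ on $X'_{\reg}$. Here $V_x$ is taken over a finite field contained in $\O(X')$.

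The group $I$ acts freely on $Y'\times\GL_r$. The quotient is normal and affine, and it contains the frame bundle of $E|_{X'_{\reg}}$ as an open set with complement of codimension at least two. So the quotient is $\Spec B\times_XX'$. Hence $\cX\times_XX'=[Y'/I]$, as required.

By construction, $E$ extends to a vector bundle on $\cX$. By Proposition \ref{prop.orbifold}, it extends on some quasi-\'etale cover $Y\to X$. It then extends on a quasi-\'etale cover dominating both $Y$ and $\tilde X$. That cover is \'etale over $\tilde X$, so $E$ extends on $\tilde X$.
\end{proof}

The following theorem, applied to $\tilde X$, gives parts (b) and (c) of the Main Theorem.

\begin{theorem}\label{thm.extension}
Let $X$ be strongly $F$-regular and maximally quasi-\'etale. Suppose that $X$ is affine, or projective over an algebraically closed field. Let $e_0$ be as in Proposition \ref{prop.local}, and let $E$ be a vector bundle on $X_{\reg}$.
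\begin{enumerate}[\rm(a)]
\item Restriction is an equivalence between $F$-divided bundles on $X$ and on $X_{\reg}$.
\item If $X$ is affine, then $F^{e_0*}E$ extends if and only if $E$ extends on some cover.
\item If $X$ is projective and the sheaves $j_*F^{e*}E$ form a bounded family, then $F^{e_0*}E$ extends.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By normality, morphisms between vector bundles extend uniquely from $X_{\reg}$ to $X$. So it suffices to show that the terms $E_i$ of an $F$-divided bundle extend. In the affine case, combine Propositions \ref{prop.local}(a) and \ref{prop.affine}. In the projective case, infinitely many $E_i$ extend by Lemma \ref{lem.bounded} and Proposition \ref{prop.projective}. The others are Frobenius pullbacks of these.

(b) One implication holds because $F^{e_0}$ is a cover. The other follows from Propositions \ref{prop.local}(b) and \ref{prop.affine}.

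(c) By Proposition \ref{prop.projective}, $F^{e*}E$ extends for some $e\ge e_0$. Then $F^{e_0*}E$ has finite local monodromy by Proposition \ref{prop.local}(b), and it extends by \eqref{eq.twist}.
\end{proof}

Without a hypothesis on $X$ we obtain the following, at the cost of allowing ramification in codimension one.

\begin{corollary}\label{cor.general}
Let $X$, $d$, $s$, $\mu$ be as in the first paragraph of the Main Theorem. There is a generically Galois cover $Y\to X$ such that every $F$-divided bundle on $X_{\reg}$ extends on $Y$, and the normalized pullback to $Y$ of every quasi-\'etale cover of $X$ is \'etale. If $X$ is quasi-projective over an affine scheme, one can take $\deg(Y/X)\le N(p,d,s,\mu)^{d+1}$.
\end{corollary}

\begin{proof}
Cover $X$ by finitely many affine open sets; in the quasi-projective case $d+1$ suffice. Normalize $X$ in the compositum of the function fields of the covers given by Theorem \ref{thm.effective}. Then use Propositions \ref{prop.local}(a) and \ref{prop.affine}.
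\end{proof}

\begin{corollary}\label{cor.smooth}
Let $X$ be an affine variety over an algebraically closed field of characteristic $p$.
\begin{enumerate}[\rm(a)]
\item If $X$ has isolated strongly $F$-regular singularities, then all local fundamental groups of a maximal cover of $X$ are trivial.
\item If $X$ is \'etale locally the quotient of a smooth variety by a group of order prime to $p$, then every maximal cover of $X$ is smooth.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases there is an orbifold structure whose strict local rings are the $S_x$. In (a), spread out $[\Spec S_x/\pi_x]$ over an \'etale neighborhood of each singular point, and glue it to $X_{\reg}$. In (b), take the canonical smooth stack; the construction of \cite[Proposition 2.8]{Vis} applies to tame groups.

Proposition \ref{prop.orbifold} gives a quasi-\'etale cover of $X$ with these strict local rings. Hence each $\pi_x$ injects into $\piet(X_{\reg})$, and the strict local rings of any maximal cover are the $S_x$.
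\end{proof}

\begin{remark}
Corollary \ref{cor.smooth} is special to positive characteristic. The surface $xy=z^2(z-1)$ has a single $A_1$ singularity, and over $\mathbb C$ its smooth locus is simply connected. In odd characteristic it has a smooth quasi-\'etale Galois cover.

It is also special to affine varieties. For $p>2$, the projective quadric cone is maximally quasi-\'etale \cite[\S4]{BCGST}. The class of a ruling becomes Cartier on a double cover but under no power of Frobenius. So Theorem \ref{thm.extension}(b) fails there too.
\end{remark}

\begin{remark}\label{rem.projective}
Theorem \ref{thm.effective} is false for projective surfaces. Work over an algebraically closed field with $p>2$, and let $G=\bZ/2^a$ with $a\ge2$. Let a generator act on $\bP^3$ by $\mathrm{diag}(1,1,\zeta,\zeta)$, where $\zeta$ has order $2^a$. Let $V$ be three copies of the regular representation of $G/G[2]$.

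On $\bP^3\times\bP(V)$, the involution in $G$ has a fixed locus of codimension two, and the other nontrivial elements have fixed loci of larger codimension. Let $X$ be a surface cut out of the quotient by general very ample divisors. Its preimage $X'$ is smooth, and simply connected by the Lefschetz theorem. The action on $X'$ is free outside a nonempty finite set, where the stabilizer is $G[2]$.

Thus $X$ has only $A_1$ singularities, and $\piet(X_{\reg})=G$. Every nontrivial subgroup of $G$ contains $G[2]$. So the only maximal cover is $X'$, of degree $2^a$.
\end{remark}

\begin{remark}\label{rem.quartic}
One cannot always take $e_0=0$ in Theorem \ref{thm.extension}. Let $p=2$, and let $X\subseteq\bP^3$ be the quartic $xyzw=g^2$, with $g$ a general quadric. Its singularities are twelve points of type $A_1$. In characteristic $2$ these have trivial local fundamental group, so $X$ is maximally quasi-\'etale. We have $\operatorname{div}(x/w)=2D$ with $D$ not Cartier. So $\O(D)|_{X_{\reg}}$ does not extend, although its Frobenius pullback is trivial. The same holds on an affine neighborhood of a point where $D$ is not Cartier.

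This surface is globally $F$-split by Fedder's criterion. Its cotangent bundle is trivial on $X_{\reg}$, since $d\log(x/w)$ and $d\log(y/w)$ are regular there and their product generates the canonical sheaf. Yet it has no smooth quasi-\'etale cover. So the characterization of quotients of abelian varieties expected in \cite[Remark 5.16]{Lan26} needs a further hypothesis when $p=2$.
\end{remark}

\end{document}
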